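# A Short Proof of Weak Convergence for Series Quantile Regression Processes

Claude

*Autonomous unpublished manuscript*

**Abstract:** Chao, Volgushev and Cheng (2017) proved that linear functionals of the series quantile regression process converge weakly to a Gaussian process when the number of regressors grows with the sample size. We give an elementary proof of their theorem from two lemmas. The first, a consequence of Doob's inequality, yields tightness without chaining. The second linearizes the score at the points of a lattice by Bernstein's inequality and a union bound. One subgradient inequality then locates the estimator. No VC theory, entropy integral, Talagrand inequality or preliminary consistency result is used, and the hypotheses are slightly weaker than the original ones. The joint limit theorem for partial linear models follows as well.

**MSC subject classifications:** Primary 62G20; secondary 62G08, 60F17.

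**Keywords and phrases:** Bahadur representation, convexity, Doob's inequality, quantile regression process, series estimation.

## 1. Introduction

Quantile regression (Koenker and Bassett, 1978) describes how covariates act on each quantile of a response. Inference that involves many quantile levels at once requires the limit law of the estimator as a process in the level. This paper concerns models of the form

$$Q(x;\tau)\approx \mathbf Z(x)^\top\gamma_n(\tau), \tag{1.1}$$

where $Q(x;\tau)$ is the conditional $\tau$-quantile and the dimension $m$ of $\mathbf Z(x)$ may grow with $n$. Linear models with many regressors, nonparametric series models and partial linear models are all of this form.

Belloni et al. (2019) obtained a uniform Bahadur representation and strong approximations for (1.1). Chao, Volgushev and Cheng (2017), henceforth CVC, proved in their Theorem 2.1 that normalized linear functionals converge to a fixed Gaussian process. Their proof passes through an auxiliary theorem and nine lemmas. It also uses five lemmas of Belloni et al., a maximal inequality for VC classes and Talagrand's inequality. Later work treats distributed estimation (Volgushev et al., 2019), partitioning bases (Cattaneo et al., 2024) and penalized inference (Jacobson et al., 2026). We know of no earlier elementary proof of the theorem in its full generality.

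Our proof differs from that of CVC in three places. We list them together with the origins of the ideas.

1. **One convexity step in place of four remainder terms.** CVC first prove a rate of convergence. They then expand the score at the estimator and bound four remainders, one of them by linear programming duality. We center the argument at the proposed linear approximation and never evaluate the score at the estimator. This way of avoiding a separate consistency proof is that of Pollard (1991) and Hjort and Pollard (1993). Kato (2009) extended it to processes in fixed dimension.

2. **A finite lattice in place of function classes.** A subgradient at any point confines all minimizers to a half-space, as in Minty's (1962) treatment of monotone operators. It is therefore enough to know the score on a lattice, and its jumps between lattice points never have to be bounded. Grids and exponential inequalities go back to Bahadur (1966); see Welsh (1989) and He and Shao (2000) for growing dimension. We also compare each fitted indicator directly with the indicator at the true quantile, so that one bound covers both estimation and approximation error.

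3. **Doob's inequality in place of chaining.** The leading term is a weighted uniform empirical process, as in the pivotal representation of Belloni et al. (2019). For fixed weights its martingale structure and tightness are classical (Shorack and Wellner, 1986; Koul, 2002). Here the weights depend on $\tau$. Writing them as the integral of their derivative, a familiar Sobolev-type device, reduces the problem to fixed weights without any factor depending on $m$.

The tools are thus standard, and the contribution is the short route through them. We reprove Theorems 2.1 and 3.1 of CVC. We do not reprove their refinement for local bases or their exponential bounds for remainders, neither of which is needed for these two theorems.

Section 2 states the main theorem, and Section 3 treats partial linear models. Section 4 gives the Bahadur representation behind both. The proofs are in the appendices.

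**Notation.** The pairs $(X_i,Y_i)$, $i\le n$, are i.i.d. copies of $(X,Y)$, whose law may depend on $n$. We write $\mathbb P_n$ and $P$ for the empirical and the true measure, $\mathbf Z=\mathbf Z(X)$ and $\mathbf Z_i=\mathbf Z(X_i)$. The conditional distribution function and density of $Y$ are $F(y|x)$ and $f(y|x)$. The set $\mathcal T\subset(0,1)$ of levels is fixed and need not be an interval. Norms are Euclidean or operator norms, and $\rho_\tau(u)=(\tau-\mathbf 1\{u\le0\})u$. Probabilities are outer probabilities where necessary.

## 2. Weak Convergence of the General Series Estimator

For $\tau\in\mathcal T$, let $\widehat\gamma(\tau)$ be any minimizer over $b\in\mathbb R^m$ of

$$L_\tau(b):=\mathbb P_n\,\rho_\tau(Y-\mathbf Z^\top b). \tag{2.1}$$

In the following conditions, the positive constants $M,\bar f,\overline{f'},f_{\min}$ do not depend on $n$.

**(A1)** $\|\mathbf Z\|\le\xi_m$ almost surely, and the eigenvalues of $\Sigma:=\mathbb E[\mathbf Z\mathbf Z^\top]$ lie in $[1/M,M]$.

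**(A2)** $F(y|x)$ is twice differentiable in $y$, with $f\le\bar f$ and $|\partial_yf|\le\overline{f'}$.

**(A3)** $f(Q(x;\tau)|x)\ge f_{\min}$ for all $x$ and all $\tau\in\mathcal T$.

Define

$$J_m(\tau):=\mathbb E\big[\mathbf Z\mathbf Z^\top f(Q(X;\tau)|X)\big],\qquad \mu(b,\tau):=\mathbb E\big[\mathbf Z\{F(\mathbf Z^\top b|X)-\tau\}\big].$$

The eigenvalues of $J_m(\tau)$ lie in $[\kappa,\bar fM]$, where $\kappa:=f_{\min}/M$. The quality of a nonrandom centering $\gamma_n:\mathcal T\to\mathbb R^m$ is measured by

$$c_n:=\sup_{x,\tau\in\mathcal T}|Q(x;\tau)-\mathbf Z(x)^\top\gamma_n(\tau)|,\qquad g_n:=\sup_{\tau\in\mathcal T}\|\mu(\gamma_n(\tau),\tau)\|.$$

**Theorem 2.1.** *Assume (A1)–(A3) and*

$$m^3\xi_m^2(\log n)^2=o(n),\qquad mc_n\log n=o(1),\qquad g_n=o(n^{-1/2}). \tag{2.2}$$

*For any nonzero vectors $\mathbf u_n\in\mathbb R^m$, uniformly in $\tau\in\mathcal T$,*

$$\mathbf u_n^\top\big(\widehat\gamma(\tau)-\gamma_n(\tau)\big)=-\frac1n\mathbf u_n^\top J_m(\tau)^{-1}\sum_{i=1}^n\mathbf Z_i\big(\mathbf 1\{Y_i\le Q(X_i;\tau)\}-\tau\big)+o_P\Big(\frac{\|\mathbf u_n\|}{\sqrt n}\Big). \tag{2.3}$$

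*Suppose also that*

$$H(\tau_1,\tau_2):=(\tau_1\wedge\tau_2-\tau_1\tau_2)\lim_{n\to\infty}\frac{\mathbf u_n^\top J_m(\tau_1)^{-1}\Sigma J_m(\tau_2)^{-1}\mathbf u_n}{\|\mathbf u_n\|^2} \tag{2.4}$$

*exists for all $\tau_1,\tau_2\in\mathcal T$. Then*

$$\frac{\sqrt n}{\|\mathbf u_n\|}\,\mathbf u_n^\top\big(\widehat\gamma(\cdot)-\gamma_n(\cdot)\big)\rightsquigarrow\mathbb G\quad\text{in }\ell^\infty(\mathcal T), \tag{2.5}$$

*where $\mathbb G$ is a centered Gaussian process with covariance $H$ and almost surely continuous paths.*

The proof is in Section A.1.

**Remark 2.2.** This contains Theorem 2.1 of CVC, which has $(\log n)^3$ in (2.2). They also assume that $\xi_m$ grows at most polynomially and that $\sup_\tau|\mathbf u_n^\top J_m(\tau)^{-1}\mu(\gamma_n(\tau),\tau)|=o(\|\mathbf u_n\|n^{-1/2})$. Both conditions follow from (2.2). Linear models of increasing dimension are the case $c_n=g_n=0$.

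## 3. Joint Convergence in Partial Linear Models

Let $X=(V,W)$, with $V\in\mathbb R^k$ and $k$ fixed, and suppose that

$$Q(X;\tau)=V^\top\alpha(\tau)+h(W;\tau).$$

Take $\mathbf Z=(V^\top,\widetilde{\mathbf Z}^\top)^\top$ for a basis $\widetilde{\mathbf Z}=\widetilde{\mathbf Z}(W)$, and split $\widehat\gamma$ accordingly into $\widehat\alpha$ and $\widehat\beta$. With $f_\tau:=f(Q(X;\tau)|X)$ and $M_2(\tau):=\mathbb E[f_\tau\widetilde{\mathbf Z}\widetilde{\mathbf Z}^\top]$, define the weighted least squares quantities

$$\beta_n(\tau):=M_2(\tau)^{-1}\mathbb E[f_\tau\widetilde{\mathbf Z}\,h(W;\tau)],\qquad A(\tau):=\mathbb E[f_\tau V\widetilde{\mathbf Z}^\top]M_2(\tau)^{-1},\qquad h_{VW}(W;\tau):=\frac{\mathbb E[f_\tau V|W]}{\mathbb E[f_\tau|W]}.$$

Further set

$$\widetilde V_\tau:=V-h_{VW}(W;\tau),\qquad M_{1,h}(\tau):=\mathbb E[f_\tau\widetilde V_\tau\widetilde V_\tau^\top],\qquad \lambda_n^2:=\sup_{\tau\in\mathcal T}\mathbb E\big[f_\tau\|h_{VW}(W;\tau)-A(\tau)\widetilde{\mathbf Z}\|^2\big].$$

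We center at $\gamma_n=(\alpha^\top,\beta_n^\top)^\top$, so that $c_n=\sup_{w,\tau}|h(w;\tau)-\widetilde{\mathbf Z}(w)^\top\beta_n(\tau)|$. The next condition is implied by (B1'), (C1) and (C2) of CVC.

**(C)** $V$ is bounded uniformly in $n$, the first two conditions in (2.2) hold, $\lambda_n=o(1)$, and $c_n(c_n+\lambda_n)=o(n^{-1/2})$.

**Theorem 3.1.** *Assume (A1)–(A3) and (C). For nonzero vectors $\mathbf w_n$, put $q_\tau:=\mathbf w_n^\top M_2(\tau)^{-1}\widetilde{\mathbf Z}/\|\mathbf w_n\|$. Suppose that $\mathbb E|q_\tau|\to0$ for each $\tau\in\mathcal T$, and that the limits*

$$\Gamma_{11}(\tau_1,\tau_2):=\lim_nM_{1,h}(\tau_1)^{-1}\mathbb E[\widetilde V_{\tau_1}\widetilde V_{\tau_2}^\top]M_{1,h}(\tau_2)^{-1},\qquad\Gamma_{22}(\tau_1,\tau_2):=\lim_n\mathbb E[q_{\tau_1}q_{\tau_2}]$$

*exist. Then*

$$\sqrt n\,\Big(\widehat\alpha(\cdot)-\alpha(\cdot),\ \ \|\mathbf w_n\|^{-1}\mathbf w_n^\top\{\widehat\beta(\cdot)-\beta_n(\cdot)\}\Big)$$

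*converges weakly in $(\ell^\infty(\mathcal T))^{k+1}$ to a centered Gaussian process with continuous paths and covariance $(\tau_1\wedge\tau_2-\tau_1\tau_2)\operatorname{diag}(\Gamma_{11},\Gamma_{22})$.*

*If $\mathbf w_n=\widetilde{\mathbf Z}(w_0)$ and $c_n=o(\|\mathbf w_n\|n^{-1/2})$, the centering $\mathbf w_n^\top\beta_n(\cdot)$ may be replaced by $h(w_0;\cdot)$.*

The sequence defining $\Gamma_{11}$ is constant when the law of $(X,Y)$ does not depend on $n$. The proof is in Section A.3.

## 4. A Bahadur Representation

The variables $U_i:=F(Y_i|X_i)$ are uniform on $(0,1)$ and independent of the covariates. By (A2) and (A3), $F(\cdot|x)$ is strictly increasing near $Q(x;\tau)$, so

$$\mathbf 1\{Y_i\le Q(X_i;\tau)\}=\mathbf 1\{U_i\le\tau\},\qquad\tau\in\mathcal T. \tag{4.1}$$

Define the weighted empirical process and the linear approximation

$$S_n(t):=\frac1{\sqrt n}\sum_{i=1}^n\mathbf Z_i(\mathbf 1\{U_i\le t\}-t),\quad t\in[0,1],\qquad\quad\widetilde\gamma(\tau):=\gamma_n(\tau)-\frac{J_m(\tau)^{-1}S_n(\tau)}{\sqrt n}.$$

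Let

$$d_n:=c_n+\xi_m\sqrt{m/n},\qquad\omega_n:=d_n\,m\log n,\qquad r_n:=g_n+\sqrt{\omega_n/n}.$$

Condition (2.2) says exactly that $r_n=o(n^{-1/2})$.

**Theorem 4.1.** *Under (A1)–(A3) and (2.2), for every choice of minimizers,*

$$\sup_{\tau\in\mathcal T}\|\widehat\gamma(\tau)-\widetilde\gamma(\tau)\|=O_P(r_n)=o_P(n^{-1/2}).$$

The proof is in Appendix B.

# APPENDIX

The logical order is Lemma A.1, Lemma B.1, Theorem 4.1, and then Theorems 2.1 and 3.1. Besides the Lindeberg central limit theorem, we use four textbook facts.

- **Doob's inequality.** A right-continuous real martingale $N$ satisfies $\mathbb E\sup_{t\le\ell}|N_t|^4\le(4/3)^4\,\mathbb E|N_\ell|^4$.

- **Bernstein's inequality** (Boucheron et al., 2013, Theorem 2.10). If $|\phi|\le B$ and $P\phi^2\le\sigma^2$, then for each $x>0$ we have $|(\mathbb P_n-P)\phi|\le\sqrt{2\sigma^2x/n}+2Bx/n$ with probability at least $1-2e^{-x}$.

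- **Nets** (Vershynin, 2018, Corollary 4.2.13). The unit sphere of $\mathbb R^m$ has a $1/2$-net $\mathcal N$ with at most $5^m$ points. Consequently $\|z\|\le2\max_{v\in\mathcal N}|v^\top z|$ for all $z$.

- **Weak convergence** (van der Vaart and Wellner, 1996, Theorems 1.5.4 and 1.5.7, Addendum 1.5.8). Let $G_n$ be processes on $\mathcal T$ with bounded paths and convergent finite-dimensional laws. Suppose that, for every $\varepsilon>0$,
$$\lim_{\delta\to0}\limsup_nP\Big(\sup_{|\tau-s|\le\delta}|G_n(\tau)-G_n(s)|>\varepsilon\Big)=0.$$
Then $G_n$ converges weakly in $\ell^\infty(\mathcal T)$ to a process with uniformly continuous paths. The same holds jointly for finitely many processes.

**Additional notation.** The letter $C$ denotes constants that do not depend on $n$. Since $m/M\le\mathbb E\|\mathbf Z\|^2\le\xi_m^2$, condition (2.2) gives, for all large $n$,

$$m\le n,\qquad \frac1M\le\xi_m^2\le n,\qquad\max\Big\{d_n\sqrt m,\ \frac{\xi_m m\log n}{\sqrt n}\Big\}\le\omega_n\le\sqrt{\omega_n}\le\sqrt n\,r_n. \tag{$*$}$$

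# APPENDIX A: Proofs of the Limit Theorems

## A.1. Proof of Theorem 2.1

Assume without loss of generality that $\|\mathbf u_n\|=1$. Theorem 4.1 and (4.1) give (2.3). It remains to prove convergence of

$$G_n(\tau):=-a_n(\tau)^\top S_n(\tau),\qquad a_n(\tau):=J_m(\tau)^{-1}\mathbf u_n.$$

This is a sum of $n$ centered i.i.d. terms bounded by $\xi_m/(\kappa\sqrt n)\to0$, and its covariance tends to $H$. Its finite-dimensional laws therefore converge by Lindeberg's theorem.

Next we show that $a_n$ is Lipschitz. By (A2), $|\partial_y(f^2)|\le2\overline{f'}\,\partial_yF$. For $s,\tau\in\mathcal T$, integrate from $Q(x;s)$ to $Q(x;\tau)$ and divide by the sum of the two densities, which is at least $2f_{\min}$. This gives

$$|f(Q(x;\tau)|x)-f(Q(x;s)|x)|\le(\overline{f'}/f_{\min})\,|\tau-s|.$$

Hence $\|a_n(\tau)-a_n(s)\|\le\kappa^{-2}\|J_m(\tau)-J_m(s)\|\le C|\tau-s|$. Also $\|a_n(\tau)\|\le1/\kappa$.

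Extend $a_n$ by continuity to the closure of $\mathcal T$, linearly across its gaps, and as a constant beyond its extreme points. Both bounds then hold on $[0,1]$. Since $\xi_m^2/n\to0$, Lemma A.1 below, applied to $a_n/C$, yields

$$\limsup_n\mathbb E\sup_{|\tau-s|\le\delta}|G_n(\tau)-G_n(s)|^4\le C\delta.$$

The weak convergence criterion now gives (2.5) and continuity of the paths. $\square$

## A.2. Asymptotic Tightness

**Lemma A.1.** *Assume (A1), (A2) and $\xi_m^2\le n$. Let $a:[0,1]\to\mathbb R^m$ be nonrandom and $1$-Lipschitz, with $\|a(t)\|\le1$ for all $t$. There is a constant $C$ depending only on $M$ such that, for $0<\delta\le1$,*

$$\mathbb E\sup_{|t-s|\le\delta}|a(t)^\top S_n(t)-a(s)^\top S_n(s)|^4\le C(\delta+\xi_m^2/n), \tag{A.1}$$

$$\mathbb E\sup_{|t-s|\le\delta}\|S_n(t)-S_n(s)\|^2\le Cm\,(\delta+\xi_m^2/n)^{1/2}. \tag{A.2}$$

**Proof.** *Step 1: constant weights.* Fix $v$ with $\|v\|\le1$, and let $0<\ell\le1/2$. The process $\mathbf 1\{U_i>t\}/(1-t)$ is a martingale in $t<1$. By independence, so is

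$$\frac{v^\top S_n(t)}{1-t}=\frac1{\sqrt n}\sum_{i=1}^nv^\top\mathbf Z_i\Big(1-\frac{\mathbf 1\{U_i>t\}}{1-t}\Big),$$

with the covariates included in the initial $\sigma$-field. The centered variable $\zeta:=v^\top\mathbf Z_1(\mathbf 1\{U_1\le\ell\}-\ell)$ satisfies $|\zeta|\le\xi_m$ and $\mathbb E\zeta^2\le M\ell$. Thus

$$\mathbb E|v^\top S_n(\ell)|^4\le3(\mathbb E\zeta^2)^2+\mathbb E\zeta^4/n\le C\ell(\ell+\xi_m^2/n).$$

Doob's inequality gives the case $s=0$ of

$$\mathbb E\sup_{s\le t\le s+\ell}|v^\top\{S_n(t)-S_n(s)\}|^4\le C\ell(\ell+\xi_m^2/n),\qquad0\le s\le1-\ell. \tag{A.3}$$

The general case follows on replacing each $U_i$ by $U_i-s$ modulo $1$, which is again uniform. Taking $\ell=1/2$ and $s\in\{0,1/2\}$, we also obtain

$$\mathbb E\sup_{0\le t\le1}|v^\top S_n(t)|^4\le C. \tag{A.4}$$

*Step 2: varying weights.* The function $a$ is the integral of a derivative $\dot a$ with $\|\dot a\|\le1$. Put $G(t):=a(t)^\top S_n(t)$. For $s\le t\le s+\ell$,

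$$G(t)-G(s)=a(s)^\top\{S_n(t)-S_n(s)\}+\int_s^t\dot a(y)^\top S_n(t)\,dy.$$

The first term is covered by (A.3). The second is at most $\int_s^{s+\ell}\sup_{t'\in[0,1]}|\dot a(y)^\top S_n(t')|\,dy$ in absolute value. Each $\dot a(y)$ is nonrandom, so Jensen's inequality and (A.4) bound the fourth moment of this integral by $C\ell^4$. Therefore

$$\mathbb E\sup_{s\le t\le s+\ell}|G(t)-G(s)|^4\le C\ell(\ell+\xi_m^2/n). \tag{A.5}$$

Divide $[0,1]$ into cells of length $\ell=1/\lceil2/\delta\rceil\in[\delta/3,\delta/2]$. An interval of length at most $\delta$ is covered by at most four consecutive cells. Summing (A.5) over the $1/\ell$ cells therefore proves (A.1).

For (A.2), apply (A.1) with $a$ equal to each coordinate vector, use the Cauchy–Schwarz inequality, and add the $m$ bounds. $\square$

## A.3. Proof of Theorem 3.1

*Step 1: the bias.* Let $e_\tau:=\widetilde{\mathbf Z}^\top\beta_n(\tau)-h(W;\tau)$, so that $|e_\tau|\le c_n$. Since $\mathbb E|v^\top\mathbf Z|\le\sqrt M$ for unit vectors $v$, Taylor's formula gives

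$$\|\mu(\gamma_n(\tau),\tau)-\mathbb E[f_\tau e_\tau\mathbf Z]\|\le Cc_n^2.$$

The definition of $\beta_n$ gives $\mathbb E[f_\tau e_\tau\widetilde{\mathbf Z}]=0$. As $e_\tau$ is a function of $W$, it follows that

$$\|\mathbb E[f_\tau e_\tau V]\|=\big\|\mathbb E\big[f_\tau e_\tau\{h_{VW}(W;\tau)-A(\tau)\widetilde{\mathbf Z}\}\big]\big\|\le Cc_n\lambda_n.$$

Hence $g_n=o(n^{-1/2})$, and (2.2) holds. The argument of Section A.1 applies jointly to the $k+1$ functionals, because equicontinuity is checked coordinatewise and Lindeberg's theorem holds for vectors. Only the limit of the covariance remains to be found.

*Step 2: the covariance.* Fix $\tau$, and put $R_\tau:=V-A(\tau)\widetilde{\mathbf Z}$ and $M_1(\tau):=\mathbb E[f_\tau R_\tau R_\tau^\top]$. Since $\mathbb E[f_\tau R_\tau\widetilde{\mathbf Z}^\top]=0$, block inversion gives

$$J_m(\tau)^{-1}\mathbf Z=\begin{pmatrix}M_1(\tau)^{-1}R_\tau\\ M_2(\tau)^{-1}\widetilde{\mathbf Z}-A(\tau)^\top M_1(\tau)^{-1}R_\tau\end{pmatrix}.$$

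Here $M_1^{-1}$ is a principal block of $J_m^{-1}$, and $M_2$ is a principal block of $J_m$. So $\|M_1(\tau)^{-1}\|$ and $\mathbb Eq_\tau^2$ are bounded.

The vector $\widetilde V_\tau$ is bounded, and $\mathbb E\|R_\tau-\widetilde V_\tau\|^2\le\lambda_n^2/f_{\min}\to0$. Thus $M_1(\tau)-M_{1,h}(\tau)\to0$, and the same holds for the inverses. Moreover,

$$A(\tau)\mathbf w_n/\|\mathbf w_n\|=\mathbb E[f_\tau Vq_\tau]\to0.$$

The $k+1$ functionals applied to $J_m(\tau)^{-1}\mathbf Z$ therefore equal $(M_{1,h}(\tau)^{-1}\widetilde V_\tau,\ q_\tau)$, up to an error that vanishes in $L^2$. This gives the diagonal blocks $\Gamma_{11}$ and $\Gamma_{22}$. The off-diagonal blocks vanish because $\|\mathbb E[\widetilde V_{\tau_1}q_{\tau_2}]\|\le C\,\mathbb E|q_{\tau_2}|\to0$.

The last assertion of the theorem follows from the definition of $c_n$. $\square$

# APPENDIX B: Proof of the Bahadur Representation

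Throughout, (A1)–(A3) and (2.2) hold, and $n$ is large enough for $(*)$. The score

$$\Psi_n(b,\tau):=\mathbb P_n\,\mathbf Z(\mathbf 1\{Y\le\mathbf Z^\top b\}-\tau)$$

is a subgradient of the convex function $L_\tau$ at $b$, and $\|\Psi_n(b,\tau)\|\le\xi_m$. Let $\Lambda:=n^{-3}\mathbb Z^m$. Every point of $\mathbb R^m$ is within distance $n^{-2}$ of this lattice.

## B.1. Linearization on the Lattice

**Lemma B.1.** *Fix $K\ge1$, and let $\Theta_K:=\{(b,\tau)\in\Lambda\times\mathcal T:\|b-\gamma_n(\tau)\|\le K\sqrt{m/n}\}$. Then*

$$\sup_{(b,\tau)\in\Theta_K}\big\|\Psi_n(b,\tau)-J_m(\tau)\{b-\widetilde\gamma(\tau)\}\big\|=O_P(r_n). \tag{B.1}$$

**Proof.** Constants may depend on $K$. Write $\Delta:=b-\gamma_n(\tau)$. The vector in (B.1) equals $\{\mu(b,\tau)-J_m(\tau)\Delta\}+D_n(b,\tau)$, where

$$D_n(b,\tau):=(\mathbb P_n-P)\,\mathbf Z\big(\mathbf 1\{Y\le\mathbf Z^\top b\}-\mathbf 1\{Y\le Q(X;\tau)\}\big).$$

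*Step 1: the mean.* For $(b,\tau)\in\Theta_K$, both $\mathbf Z^\top b$ and $\mathbf Z^\top\gamma_n(\tau)$ are almost surely within $Kd_n$ of $Q(X;\tau)$. For a unit vector $v$, the mean value theorem, (A1), (A2) and $(*)$ give

$$|v^\top\{\mu(b,\tau)-J_m(\tau)\Delta\}|\le g_n+\overline{f'}Kd_n\,\mathbb E\big[|v^\top\mathbf Z|\,|\mathbf Z^\top\Delta|\big]\le g_n+Cd_n\sqrt{m/n}\le Cr_n.$$

*Step 2: reduction to finitely many pairs.* Form a set $\mathcal T_n$ by choosing one point of $\mathcal T$ from each interval $[j/n,(j+1)/n)$ that meets $\mathcal T$. If $s\in\mathcal T_n$ lies in the same interval as $\tau$, then (4.1) gives

$$D_n(b,s)-D_n(b,\tau)=n^{-1/2}\{S_n(\tau)-S_n(s)\}+(\tau-s)(\mathbb P_n-P)\mathbf Z.$$

This is $O_P(r_n)$ uniformly in $b$ and $\tau$. Indeed, for $\delta=1/n$ the right side of (A.2) is at most $Cm\xi_m/\sqrt n\le C\omega_n$, and the last term above has norm at most $2\xi_m/n\le2r_n$.

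By (A2) and (A3), $f(\cdot|x)\ge f_{\min}/2$ within a fixed distance of $Q(x;s)$. Hence $|Q(x;\tau)-Q(x;s)|\le2/(nf_{\min})\le d_n$ for large $n$. It therefore suffices to bound $D_n$ on the nonrandom set

$$\Theta':=\{(b,s)\in\Lambda\times\mathcal T_n:\ |\mathbf Z^\top b-Q(X;s)|\le2Kd_n\text{ almost surely}\}.$$

If $(b,s)$ and $(b',s)$ belong to $\Theta'$, then (A1) gives $\|b-b'\|\le4K\sqrt M\,d_n\le1$ for large $n$. So $\Theta'$ has at most $n(3n^3)^m$ elements.

*Step 3: the union bound.* For $(b,s)\in\Theta'$ and $v$ in the net $\mathcal N$, we have $v^\top D_n(b,s)=(\mathbb P_n-P)\phi$, where

$$\phi:=v^\top\mathbf Z\big(\mathbf 1\{Y\le\mathbf Z^\top b\}-\mathbf 1\{Y\le Q(X;s)\}\big).$$

Here $|\phi|\le\xi_m$, and conditioning on $X$ gives $P\phi^2\le2K\bar fMd_n$. For $n\ge15$ there are at most $n(15n^3)^m\le n^{5m}$ such functions. By Bernstein's inequality with $x=6m\log n$, with probability at least $1-2/n$,

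$$\max_{(b,s)\in\Theta'}\|D_n(b,s)\|\le C\Big(\sqrt{\frac{d_nm\log n}{n}}+\frac{\xi_m m\log n}{n}\Big)\le Cr_n.\qquad\square$$

## B.2. Proof of Theorem 4.1

Fix $\eta>0$. Since $S_n(0)=0$, the bound (A.2) with $\delta=1$ gives $\mathbb E\sup_t\|S_n(t)\|^2\le Cm$. We can therefore choose $K\ge1$ such that, with probability at least $1-\eta$,

$$\sup_{\tau\in\mathcal T}\|\widetilde\gamma(\tau)-\gamma_n(\tau)\|\le\tfrac12K\sqrt{m/n}. \tag{B.2}$$

Put $\varepsilon:=K'r_n$. By Lemma B.1, we can choose the constant $K'\ge1$ so that, for large $n$, the supremum in (B.1) is at most $\kappa\varepsilon/2$ with probability at least $1-\eta$. Work on the intersection of these two events.

Suppose that, for some $\tau$, a minimizer lies at distance at least $2\varepsilon$ from $\widetilde\gamma(\tau)$. Write

$$\widehat\gamma(\tau)=\widetilde\gamma(\tau)+(\varepsilon+t)v,\qquad\|v\|=1,\quad t\ge\varepsilon.$$

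Choose a lattice point

$$b=\widetilde\gamma(\tau)+\varepsilon v+z\in\Lambda,\qquad\|z\|\le n^{-2}.$$

By (B.2) and $\varepsilon=o(n^{-1/2})$, the pair $(b,\tau)$ belongs to $\Theta_K$ for large $n$. Hence

$$v^\top\Psi_n(b,\tau)\ge v^\top J_m(\tau)(\varepsilon v+z)-\tfrac12\kappa\varepsilon\ge\tfrac12\kappa\varepsilon-\bar fMn^{-2}.$$

On the other hand, the subgradient inequality at $b$ gives

$$0\ge L_\tau(\widehat\gamma(\tau))-L_\tau(b)\ge(tv-z)^\top\Psi_n(b,\tau),$$

so that $v^\top\Psi_n(b,\tau)\le\xi_m/(n^2\varepsilon)$. Combining the two bounds and dividing by $\varepsilon$,

$$\frac\kappa2\le\frac{\bar fM}{n^2\varepsilon}+\frac{\xi_m}{n^2\varepsilon^2}.$$

By $(*)$, $\varepsilon^2\ge\omega_n/n\ge\xi_mn^{-3/2}$ and $\xi_m\ge M^{-1/2}$, so the right side tends to zero. This is a contradiction once $n$ exceeds a nonrandom threshold that does not depend on $\tau$.

Thus, for all large $n$, we have $\sup_{\tau\in\mathcal T}\|\widehat\gamma(\tau)-\widetilde\gamma(\tau)\|\le2K'r_n$ with probability at least $1-2\eta$. $\square$
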